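\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{pr}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title[The degeneration formula for arbitrary smoothings]{The degeneration formula for smoothings with singular total space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
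\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties below are complex, and cohomology has rational coefficients.

\subsection{Degeneration formulas and d-semistability}\label{ss:setting}
Let $W\to B$ be a flat projective family over a smooth curve, with a local coordinate $t$ at a point $0\in B$. Suppose that $W_t$ is smooth for $t\neq0$, and that $W_0=X_1\cup_DX_2$ consists of two smooth varieties crossing normally along a connected divisor $D$. Let $N_i$ be the normal bundle of $D$ in $X_i$. The line bundle
\[L=N_1\otimes N_2\]
is the sheaf $T^1$ of first order deformations of the singularities of $W_0$, see \cite{Fr}. By the Morse lemma with parameters, near each point of $D$ the family has an equation
\begin{equation}\label{eq:local}
\tilde x\tilde y=F(\zeta,t),\qquad F=t^kf(\zeta)+O(t^{k+1}),
\end{equation}
where $\zeta$ denotes coordinates on $D$. The integer $k\geq1$ is the same at all points, and the leading terms form a nonzero section $f\in H^0(D,L)$. We write $Z\subset D$ for its zero scheme.

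The degeneration formula computes the Gromov-Witten invariants of $W_t$ from the relative invariants of $(X_1,D)$ and $(X_2,D)$. It is due to A.-M. Li and Y. Ruan \cite{LR} and E. Ionel and T. Parker \cite{IP} in symplectic geometry, and to J. Li \cite{Li} in algebraic geometry. An orbifold version is in \cite{AF}, and Q. Chen proved it for log stable maps \cite[Theorem 7.1.3]{Ch}. All these results need $W_0$ to be d-semistable. This means that $L$ is trivial, or equivalently that $Z$ is empty. The question in \cite[Problem 1.1.1]{Ch} makes sense for every family as above, but its solution there uses $N_1\cong N_2^\vee$. That isomorphism follows from smoothness of the total space, and does not follow from smoothability. In general $Z$ can be an arbitrarily singular divisor, and along $Z$ the family is not log smooth for the log structure given by $W_0$.

\begin{pr}\label{pr:main}
Impose no condition on $L$ or on the total space $W$.
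\begin{enumerate}
\item Are the Gromov-Witten invariants of $W_t$ determined by $W_0$?
\item Is there still a formula for them in terms of the relative invariants of $(X_1,D)$ and $(X_2,D)$?
\end{enumerate}
\end{pr}

\subsection{The results and outline of this paper}
We answer (2) for every family. The answer to (1) is no in general, and yes when $L$ is globally generated. More precisely, we prove the following.
\begin{enumerate}
\item[(a)] For every family there is a $C^\infty$ section $G$ of $L$, with symplectic zero locus, such that $W_t$ is a symplectic sum of $X_1$, the conic bundle
\[P_G=\{xy=Gz^2\}\subset\PP(N_1\oplus N_2\oplus\sO_D),\]
and $X_2$. The degeneration formula holds once the relative invariants of $P_G$ are inserted between those of $X_1$ and $X_2$. This is Theorem \ref{thm:main}(1).
\item[(b)] Suppose that no singular point of $Z$ is a base point of $|L|$. Then $G$ may be any holomorphic section with smooth zero scheme, and the formula holds for the algebraic invariants. This is Theorem \ref{thm:main}(2). In particular, if $L$ is globally generated, one formula depending only on $W_0$ computes the invariants of all its smoothings. For trivial $L$ it is the formula of \cite{Ch}.
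\item[(c)] There is a threefold $X_1\cup_DX_2$ with two smoothings whose Gromov-Witten invariants differ. For one of them the section $G$ in (a) cannot be holomorphic. This is Proposition \ref{prop:example}.
\item[(d)] Let $W_0$ be any polarized local complete intersection scheme whose sheaf $T^1$ is globally generated. Then all its polarized smoothings are symplectomorphic, and they have the same Gromov-Witten invariants. This is Theorem \ref{thm:lci}. The singularities need not be isolated, and $W_0$ need not be reduced.
\end{enumerate}

In (b) and (d) we do not assume that deformations are unobstructed. A general section of $T^1$ need not come from a deformation of $W_0$, and need not extend over the given family. So we cannot move the family into general position algebraically. We perturb its equations in the $C^\infty$ category instead. A perturbation of size $\rho$ fails to be holomorphic only by $o(\rho)$ in the directions that matter. We show that the bad perturbations of that size lie near a set of real codimension two, uniformly in $\rho$. This lets us increase $\rho$ until the perturbation dominates the original smoothing.

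Section \ref{sec:regular} sets up the equations. Section \ref{sec:perturb} contains the perturbation argument and the proof of (d). The section $G$ is constructed in Section \ref{sec:conic}. Section \ref{sec:GW} lists what we use about Gromov-Witten invariants, and Section \ref{sec:formula} proves (a), (b) and (c). The appendix states the results we need from real geometry.

Three things are left open. Our formula is numerical, and we do not prove an identity of cycles. Central fibers with triple points are covered by (d), but we give no splitting formula for them. We also do not know whether global generation can be weakened to nefness.

\subsection{Other approaches}
When $Z$ is smooth, one can blow up a component of $W_0$ and apply the usual formula. Maulik and Pandharipande use this for hypersurfaces \cite[\S0.5]{MP}, and it amounts to the case of (b) with $Z$ smooth. For singular $Z$ one can pass to a semistable model and apply the logarithmic formulas of \cite{ACGS,Ra}, or the reconstruction theorem of \cite{MR}. The answer then involves all the strata created by the resolution. These depend on the higher order terms of the family, and $W_0$ does not determine them. Our formula has a single additional piece.

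For normal surfaces, smoothings which lie in the same smoothing component at each singular point are diffeomorphic by Manetti \cite{Ma}, and symplectomorphic by Catanese \cite{Ca}. These are the closest results to (d) that we know. Global generation of $T^1$ appears as a hypothesis for the existence of smoothings in \cite{FFR}. Our example uses the jump from $\mathbb F_0$ to $\mathbb F_2$. Jumps of Hirzebruch surfaces also underlie the common degenerations of Horikawa surfaces in \cite{RR}.

The idea of finding symplectic submanifolds from nearly holomorphic sections and a quantitative Sard theorem is Donaldson's \cite{Do}, building on Yomdin \cite{Yo}. We also use symplectic sums and cuts \cite{Go,Le}. Conic bundles with their circle action are familiar from mirror symmetry, see for instance \cite{AAK}.

\section{Regular sections}\label{sec:regular}

In this section and the next, $B$ is a small connected analytic neighborhood of a point $0$ in any reduced algebraic scheme, embedded in some $\C^l$. Let $\PP$ be a projective space with Fubini-Study form $\omega$. Let $W\subset\PP\times B$ be flat over $B$, with $W_0$ a local complete intersection of pure codimension $c$ and normal bundle $\sN$. Put
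\[T^1=\Coker(T_\PP|_{W_0}\to\sN),\qquad V=H^0(W_0,T^1),\]
and fix a Hermitian norm on $V$. We shrink $B$ whenever necessary. The letter $C$ stands for constants which may change from line to line.

\subsection{Global equations}

\begin{lem}\label{lem:pres}
There is a compact neighborhood $U$ of $W_0$ which deformation retracts onto $W_0$, and there are the following $C^\infty$ data on $U$: a Hermitian bundle $E$ of rank $c$, a connection $\nabla=\partial+\db$ on $E$, sections $s_t$ with zero locus $W_t$, and sections $\sigma_v$ depending linearly on $v\in V$. They have the following properties.
\begin{enumerate}
\item $U$ is covered by finitely many coordinate balls. On each of them $s_t=e_t\,h(\cdot,t)$, where $h$ is a $c$-tuple of holomorphic generators of the ideal of $W$, and $e_t$ is a frame of $E$ depending smoothly on $t$.
\item On each ball, with $h_0=h(\cdot,0)$,
\[\sigma_v=e_0\bigl(\hat v+\partial h_0(\theta_v)+\Theta_vh_0\bigr).\]
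Here $\hat v$ is a holomorphic lift of $v$, $\theta_v$ is a smooth vector field, and $\Theta_v$ is a smooth matrix. All three are linear in $v$.
\item At every point of $U$, and for every unit covector $\lambda\in E^\vee$,
\[|\db s_t|\leq C|t|\,|s_t|,\qquad |\lambda\db\sigma_v|\leq C|v|\bigl(|\lambda\partial s_0|+|s_0|\bigr).\]
\end{enumerate}
\end{lem}
\begin{proof}
Choose a section $H$ of $\sO(d)^{\oplus m}$ on $\PP\times B$ whose components generate the ideal of $W$. By flatness, near each point of $W_0$ this ideal has $c$ generators $h^\alpha$, which restrict to a regular sequence at $t=0$. Write $H=j^\alpha h^\alpha$ with $j^\alpha$ a holomorphic matrix. Along $W_0$ the $j^\alpha$ give the natural embedding of $\sN$ as a subbundle of $\sO(d)^{\oplus m}$. Near $W_0$ choose a smooth quotient bundle $q:\sO(d)^{\oplus m}\to E$ which is an isomorphism on $\sN$. Put $s_t=qH(\cdot,t)$ and $e^\alpha_t=qj^\alpha(\cdot,t)$. This gives (1).

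On an overlap write $h_0^\alpha=gh_0^\beta$ with $g$ locally holomorphic. At $t=0$ we have $(j^\beta-j^\alpha g)h^\beta_0=0$. Since $h_0^\beta$ is a regular sequence, the entries of $j^\beta-j^\alpha g$ lie in the ideal of $W_0$. So the transition matrix between $e_0^\beta$ and $e_0^\alpha$ is $g$ plus a smooth combination of the components of $h_0^\alpha$.

Take a partition of unity $\chi_\alpha$ and local holomorphic lifts $\hat v^\alpha$, linear in $v$. Put $\sigma_v=\sum\chi_\alpha e^\alpha_0\hat v^\alpha$. Modulo the ideal of $W_0$, the difference $g\hat v^\beta-\hat v^\alpha$ lies in the image of $\partial h_0^\alpha$. This gives (2).

Let $\nabla^t=\sum\chi_\alpha d^\alpha_t$, where $d^\alpha_t$ is the trivial connection of the frame $e^\alpha_t$, and put $\nabla=\nabla^0$. The $(0,1)$-part of $\nabla^t$ kills $s_t$, and $\nabla^t-\nabla=O(|t|)$. This gives the first estimate in (3). By the form of the transition matrices, the $(0,1)$-part of the connection matrix of $\nabla$ in the frame $e_0^\alpha$ is $O(|h_0^\alpha|)$. The second estimate follows by applying $\db$ to (2).
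\end{proof}

We write $\spe:W_t\subset U\to W_0$ for the specialization map. For $b=(t,v)\in B\times V$ put
\[s_b=s_t-\sigma_v.\]
If $b$ is small, the zeros of $s_b$ lie in the interior of $U$.

\subsection{The regularity condition}
Fix a number $0<\delta\leq1/3$.

\begin{defn}
A section $s$ of $E$ is {\em regular at} $w\in U$ if
\[|\lambda\db s|<\delta\bigl(|\lambda\partial s|+|s|\bigr)\]
for every unit covector $\lambda\in E_w^\vee$. It is {\em regular} if it is regular at every point of $U$.
\end{defn}

Regularity is open in the $C^1$ topology.

\begin{lem}\label{lem:symp}
If $b$ is small and $s_b$ is regular, then its zero locus is a closed symplectic submanifold of $U$. Its isotopy class among such submanifolds is locally constant in $b$.
\end{lem}
\begin{proof}
At a zero of $s=s_b$, regularity shows that $\partial s$ is onto. It also shows that $\db s=\partial s\circ A$, where $A$ has values in $(\ker\partial s)^\perp$ and norm less than $\delta$. So $\nabla s=\partial s\circ(1+A)$ is onto. Its kernel is the graph over $\ker\partial s$ of a map $A'$ of norm at most $1/2$. The kernel is symplectic, because $\omega(u+A'u,iu+A'iu)\geq\frac34|u|^2$. Nearby regular sections are joined by a segment of regular sections, which gives the isotopy.
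\end{proof}

\begin{lem}\label{lem:bad}
Let $b=(t,v)$ be small, and suppose that regularity of $s_b$ fails at $(w,\lambda)$. Then at $w$
\[|\lambda\partial s_b|+|s_b|\leq C\delta^{-1}|b|\,|v|.\]
In particular, $s_t$ is regular if $t$ is small and $W_t$ is smooth.
\end{lem}
\begin{proof}
Call the left side $m$. Lemma \ref{lem:pres}(3) gives
\[\delta m\leq|\lambda\db s_b|\leq C|t|(m+|v|)+C|v|(m+|v|+|t|).\]
For small $b$, the terms on the right containing $m$ can be absorbed on the left. If $v=0$ we get $m=0$, so $w$ is a singular point of $W_t$.
\end{proof}

\section{Perturbation by sections of $T^1$}\label{sec:perturb}

In this section the constants may depend on $\delta$.

\subsection{The irregular perturbations}
We first pass from the $C^\infty$ equations back to holomorphic ones.

\begin{lem}\label{lem:hol}
In the situation of Lemma \ref{lem:bad}, there are a point $w'$ at distance $O(|v|)$ from $w$ and a unit covector $\lambda'$ on $\C^c$ such that, in one of the coordinate balls,
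\[|(h-\hat v)(w')|+|\lambda'\partial(h-\hat v)(w')|\leq C|b|\,|v|,\qquad h=h(\cdot,t).\]
\end{lem}
\begin{proof}
In the frame $e_t$ we have
\[s_b=h-\hat v-\partial h(\theta_v)-\Theta_vh\]
up to an error of $C^1$-norm $O(|t||v|)$. By Lemma \ref{lem:bad}, both $h$ and $\lambda\partial h$ are $O(|v|)$ at $w$. Hence, at $w$ and modulo $O(|b||v|)$,
\[s_b\equiv h-\hat v-\partial h(\theta_v),\qquad
\lambda\partial s_b\equiv\lambda\bigl(\partial h-\partial\hat v-\partial^2h(\theta_v,\cdot)-\Theta_v\partial h\bigr).\]
Put $w'=w-\theta_v(w)$ and $\lambda'=\lambda(1-\Theta_v(w))$. By Taylor's formula, the two right sides equal $(h-\hat v)(w')$ and $\lambda'\partial(h-\hat v)(w')$ up to $O(|v|^2)$. Apply Lemma \ref{lem:bad} again, and rescale $\lambda'$ to unit length.
\end{proof}

Assume $V\neq0$. Let $K\subset U$ be a compact set such that $V$ generates $T^1$ at every point of $K\cap W_0$. A pair $(t,\rho)$ with $\rho>0$ is {\em admissible} if $s_{(t,v)}$ is regular outside $K$ for all $|v|\leq\rho$.

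\begin{prop}\label{prop:dominant}
Let $(t,\rho)$ be admissible and sufficiently small. Then the set
\[\{v\in V:\ |v|<\rho,\ s_{(t,v)}\mbox{ is regular}\}\]
has a connected component $\sR(t,\rho)$ which fills more than $9/10$ of the ball of radius $\rho$. If $W_t$ is smooth, then $0\in\sR(t,\rho)$.
\end{prop}

Note that the smallness condition imposes no relation between $t$ and $\rho$.

\begin{proof}
Let $d$ be the real dimension of $V$. Suppose that the first claim fails for admissible pairs $(t_j,\rho_j)\to0$. Cover $K\cap W_0$ by the interiors of finitely many closed balls, each lying in one coordinate ball, on which $V$ generates $T^1$. For each such ball $K'$, let $S_{t,\rho,\epsilon}$ be the set of $(v,w,\lambda,\kappa)$ with $|v|\leq1$, $w\in K'$, $|\lambda|=1$, $\kappa\in\C^c$, $|\kappa|\leq1$, and
\begin{equation}\label{eq:S}
h(w,t)-\rho\hat v(w)=\epsilon\rho\kappa,\qquad |\lambda\partial_w(h-\rho\hat v)|\leq\epsilon\rho.
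\end{equation}
These sets form a bounded subanalytic family. By Lemma \ref{lem:hol} there are $\epsilon_j\to0$ with the following property. If $|v|\leq1$ and $s_{(t_j,\rho_jv)}$ is not regular, then $v$ lies in the projection of one of the sets $S_{t_j,\rho_j,\epsilon_j}$.

Let $q$ be the real dimension of the Euclidean space containing these sets. By Theorem \ref{thm:param}, each of them is parametrized by a bounded number of maps from $(0,1)^q$, with uniformly bounded $C^{q+1}$-norms. After passing to a subsequence, these maps converge in $C^q$ on the closed cube.

Differentiate the equation in (\ref{eq:S}) along one parametrization, and denote the derivative by a dot. We get
\[\partial_w(h-\rho_j\hat v)\,\dot w-\rho_j\,\widehat{\dot v}(w)=\epsilon_j\rho_j\dot\kappa.\]
Apply $\lambda$ and divide by $\rho_j$. This gives $|\lambda\,\widehat{\dot v}(w)|\leq C\epsilon_j$. So every limit map satisfies
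\[h(w,0)=0,\qquad\lambda\partial_wh(w,0)=0,\qquad\lambda\,\widehat{\dot v}(w)=0.\]
The first two equations say that $\lambda$ is a nonzero functional on the fiber of $T^1$ at $w$. Since $V$ generates that fiber, the third equation confines $\dot v$ to a complex hyperplane. Thus the $V$-component of every limit map has rank at most $d-2$ everywhere.

Let $\Sigma\subset V$ be the union of the images of these $V$-components. It is compact, and by Theorem \ref{thm:sard} its $(d-1)$-dimensional Hausdorff measure is zero. Its complement in the open unit ball is therefore connected and of full measure. So the complement contains a compact connected set $A$ filling more than $9/10$ of the ball. For large $j$, the projections of the sets $S_{t_j,\rho_j,\epsilon_j}$ are too close to $\Sigma$ to meet $A$. Then $\rho_jA$ consists of regular parameters, which is a contradiction.

If $\rho'<\rho$, then $(t,\rho')$ is also admissible. If the smaller ball has at least half the volume of the larger one, then $\sR(t,\rho')$ meets $\sR(t,\rho)$, and so is contained in it. By iteration this inclusion holds for all $\rho'<\rho$. When $W_t$ is smooth, $s_t$ is regular, so $\sR(t,\rho')$ is the whole ball for very small $\rho'$. This proves the second claim.
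\end{proof}

\subsection{Comparison of smoothings}

\begin{thm}\label{thm:lci}
Suppose that $T^1$ is globally generated. Then all smooth fibers $W_t$ with $t$ near $0$ are isotopic through symplectic submanifolds of $U$. In particular they are symplectomorphic, by maps which commute with $\spe$ up to homotopy, and they have the same Gromov-Witten invariants.
\end{thm}
\begin{proof}
If $V=0$, then $W_0$ is smooth and Lemmas \ref{lem:symp} and \ref{lem:bad} suffice. Otherwise take $K=U$, so that all pairs are admissible, and fix a small $\rho$. By Lemma \ref{lem:symp}, the parameters in $\sR(t,\rho)$ define a single isotopy class $I(t)$. This holds for every small $t$, whether or not $W_t$ is smooth.

Choose a compact connected subset of $\sR(t,\rho)$ filling more than $9/10$ of the ball. It lies in $\sR(t',\rho)$ for all $t'$ near $t$. So $I(t)$ is locally constant, and hence constant. If $W_t$ is smooth, it belongs to $I(t)$ by Proposition \ref{prop:dominant}. The symplectomorphisms come from Moser's theorem.
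\end{proof}

Two smoothings of the same polarized scheme can be embedded in one projective space by a high power of the polarization, with the same central fiber. Taking $B$ in the reduced Hilbert scheme gives statement (d) of the introduction.

\section{Conic bundles and the gluing section}\label{sec:conic}

We return to the setting of Section \ref{ss:setting}, so that $B$ is a disc and $V=H^0(D,L)$. Let $p:N=N_1\oplus N_2\to D$ be the projection, and write $\xi=(x,y)$ for a point in a fiber. Then $xy$ is a holomorphic section of $p^*L$. Fix Hermitian metrics on $N_1$ and $N_2$, and use their Chern connections. The form
\[\Omega=p^*(\omega|_D)+\tfrac i2\partial\db(|x|^2+|y|^2)\]
is K\"ahler near the zero section. Horizontal and vertical vectors are orthogonal for it, and its horizontal part is $\omega|_D+O(|\xi|^2)$. The circle action with weights $(1,-1)$ has moment map
\[\mu=\tfrac12(|x|^2-|y|^2).\]

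\subsection{The conic bundle of a positive section}\label{ss:conic}

\begin{defn}
A $C^\infty$ section $G$ of $L$ is {\em positive} if $|\db G|<|\partial G|$ at each of its zeros. Two positive sections are {\em equivalent} if a path of positive sections joins them.
\end{defn}

On any K\"ahler manifold, a section of a line bundle satisfying this inequality is transverse to zero and has symplectic zero locus \cite[Proposition 3]{Do}.

\begin{lem}
Let $G$ be positive and let $\epsilon>0$ be small. Then $Q=\{xy=\epsilon G\}$ is a symplectic submanifold in a neighborhood of the zero section which does not depend on $\epsilon$.
\end{lem}
\begin{proof}
By compactness, $|\db G|^2<|\partial G|^2+A|G|$ on $D$ for some $A$. On $Q$ we have $|\xi|^2\geq2\epsilon|G|$. So for $u=xy-\epsilon G$ and small $\epsilon$,
\[|\partial u|^2-|\db u|^2>(1-C\epsilon^2)|\xi|^2-\epsilon^2A|G|\geq0\]
along $Q$.
\end{proof}

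Fix a small $a>0$. The circle preserves $Q$ and acts freely on the levels $\mu=\pm a$. The projection $p$ identifies both quotients with $D$.

\begin{defn}
The {\em conic bundle} $P_G$ is the symplectic cut \cite{Le} obtained from $Q\cap\{|\mu|\leq a\}$ by collapsing the circle orbits on the boundary. The images of $\mu=a$ and $\mu=-a$ are denoted by $D_1$ and $D_2$.
\end{defn}

The divisor $D_i$ has normal bundle $N_i^\vee$. The auxiliary choices range over connected sets. So, up to symplectic deformation, $(P_G,D_1,D_2)$ depends only on the equivalence class of $G$.

\begin{rem}\label{rem:alg}
The cut is the quotient by a $2$-torus of the set of $(\xi,w_1,w_2)\in Q\times\C^2$ with $|w_1|^2=2(a-\mu)$ and $|w_2|^2=2(a+\mu)$. The weights on $(x,y,w_1,w_2)$ are $(1,-1,1,0)$ and $(-1,1,0,1)$. The invariant map $[xw_2^2:yw_1^2:w_1w_2]$ sends $P_G$ to
\[\{xy=\epsilon Gz^2\}\subset\PP(N_1\oplus N_2\oplus\sO_D),\]
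where $\PP$ denotes the bundle of lines. It sends $D_1$ and $D_2$ to the two sections at infinity. Elsewhere it moves points along the orbits $(rx,y/r)$, $r>0$, by the increasing factor $\sqrt{(a+\mu)/(a-\mu)}$. So it is bijective. If $G$ is holomorphic, then the reduction is K\"ahler and the map is biholomorphic. In that case $P_G$ is the smooth projective conic bundle $\{xy=Gz^2\}$, which is the blow-up of $\PP(N_1\oplus\sO_D)$ along a copy of $\{G=0\}$.
\end{rem}

\subsection{The gluing section of a smoothing}\label{ss:gluing}
Along $D$ the map $\partial s_0$ has corank one. Extend its image to a smooth subbundle $E''$ near $D$, and let $E'$ be the orthogonal complement. Then $E'|_D=T^1=L$. Write $s_b=s_b'+s_b''$ accordingly. Near $D$, the sets $Y_b=\{s_b''=0\}$ form a smooth family of submanifolds. The manifold $Y_0$ contains $X_1\cup X_2$ near $D$, and its tangent bundle along $D$ is $TX_1+TX_2$.

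Choose a tubular neighborhood map $\iota_0$ from a neighborhood of the zero section of $N$ into $Y_0$. We take it to send $N_i$ into $X_i$, and to have complex linear derivative along $D$. Extend it to a smooth family of open embeddings $\iota_b$ into $Y_b$. Extend also the identification $E'|_D=L$ to isomorphisms $\iota_b^*E'\cong p^*L$. Near $D$, the zero locus of $s_b$ is then the image of the zero locus of
\[u_b=\iota_b^*s_b'\in\Gamma(p^*L).\]

We need a local expression for $u_b$. Complete the coordinates in (\ref{eq:local}) by functions $\nu_1,\dots,\nu_{c-1}$ vanishing on $W$. In a suitable smooth frame,
\begin{equation}\label{eq:frame}
s_t=(\tilde x\tilde y-F,\ \nu_1,\dots,\nu_{c-1}).
\end{equation}
Along $D$ the last $c-1$ vectors of this frame span $E''$. So on $Y_b$, the last $c-1$ components of $s_b$ are smooth multiples of the first one. Hence
\begin{equation}\label{eq:ulocal}
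u_b=(\tilde x\tilde y-F-\sigma_v^0)\cdot e.
\end{equation}
Here $\sigma_v^0$ is the first component of $\sigma_v$, and $e$ is a smooth generator of $p^*L$. For $b=0$, the restriction of $e$ to $D$ is the generator of $T^1$ given by the equation $\tilde x\tilde y$. In particular $u_0$ vanishes on $N_1\cup N_2$, and its $2$-jet along $D$ is $xy$.

Let $\partial^{\rm v}$ and $\db^{\rm v}$ be the derivatives along the fibers of $p$. By the implicit function theorem, the solutions of $\partial^{\rm v}u_b=0$ near $D$ form a smooth section of $N$, which vanishes for $b=0$. Compose $\iota_b$ with the translation by this section. We may then assume that $\partial^{\rm v}u_b=0$ on the zero section.

\begin{defn}
The {\em gluing section} $G_b$ and the {\em remainder} $R_b$ are defined by
\[G_b=-u_b|_D,\qquad u_b=xy-G_b+R_b.\]
\end{defn}

Thus $-G_b$ is the fiberwise critical value of the equation. The remainder vanishes on $D$. Everything is smooth in $b$, so we have the pointwise bounds
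\begin{equation}\label{eq:small}
|R_b|+|\nabla R_b|+|\nabla^2R_b|+|\db\iota_b|\leq C(|b|+|\xi|).
\end{equation}
Here, in the next lemma, and in Section \ref{sec:formula}, the constants $C$ do not depend on $\delta$. We fix $\delta$ small compared with all of them.

\begin{lem}\label{lem:positive}
Suppose that $|b|\leq\delta$ and that $s_b$ is regular. Then on $D$
\begin{equation}\label{eq:key}
|\db G_b|+|\nabla R_b|\leq C\delta|\partial G_b|+C|G_b|,\qquad |\partial G_b|+|G_b|>0.
\end{equation}
In particular $G_b$ is positive.
\end{lem}
\begin{proof}
We drop the index $b$, and work at the image under $\iota$ of a point of $D$. Choose a complex subspace $T'\subset T\PP$ which is a uniformly transverse complement of $TY$. Then $\partial s(T')$ is a hyperplane close to $E''$. Let $\lambda$ be a unit covector killing it. The restriction of $\lambda$ to $E'$ has norm close to $1$, and
\[|\lambda\partial s|\leq C|\lambda\partial s\circ d\iota|,\qquad
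\lambda\nabla s\circ d\iota=\lambda\nabla u+O(|u|).\]
Together with regularity, these give
\[0<|\lambda\partial s|+|s|\leq C(|\nabla u|+|u|).\]
Now take the antilinear part of the identity above. Using (\ref{eq:small}) we get
\[|\db u|\leq C\bigl(|\lambda\db s|+|\lambda\partial s|\,|\db\iota|+|u|\bigr)\leq C\delta|\nabla u|+C|u|.\]
On $D$, the horizontal part of $\nabla u$ is $-\nabla G$, and its vertical part is $\db^{\rm v}u=\nabla R$. So $|\db u|$ is comparable to $|\db G|+|\nabla R|$, while $\partial u=-\partial G$. Absorbing the term $C\delta|\db u|$ on the left gives (\ref{eq:key}).
\end{proof}

The sections $G_{(t,0)}$, for small $t\neq0$, are therefore positive and equivalent to each other. We call any of them a {\em gluing section of the family}.

\subsection{Holomorphic representatives}

\begin{lem}\label{lem:leading}
Uniformly for bounded $v\in V$, we have
\[G_{(t,t^kv)}=t^k(f+v)+O(|t|^{k+1})\]
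in the $C^1$ norm.
\end{lem}
\begin{proof}
By (\ref{eq:ulocal}), the equation $\partial^{\rm v}u_b=0$ reads
\[\tilde y\,\partial^{\rm v}\tilde x+\tilde x\,\partial^{\rm v}\tilde y=O(|\tilde x\tilde y|+|t|^k).\]
The covectors $\partial^{\rm v}\tilde x$ and $\partial^{\rm v}\tilde y$ are uniformly independent. So $\tilde x$ and $\tilde y$ are $O(|t|^k)$ at the critical point. Substituting in (\ref{eq:ulocal}) gives the estimate in $C^0$, since $2k\geq k+1$. The error is a smooth function of $t$, $v$ and the point of $D$, which vanishes to order $k+1$ at $t=0$. The same then holds for its derivatives along $D$.
\end{proof}

\begin{prop}\label{prop:holo}
Suppose that $\Sing Z$ contains no base point of $|L|$. Then $L$ has holomorphic sections with smooth zero scheme, and each of them is equivalent to the gluing section of the family.
\end{prop}
\begin{proof}
Sections near $f$ are transverse to zero near the base locus. By Bertini's theorem, a general one is transverse elsewhere. So the transverse sections form a nonempty Zariski open subset $V^\circ\subset V$. They are positive, and they are all equivalent.

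Let $K$ be a compact neighborhood of $\Sing Z$ in $U$ which misses the base locus. We claim that, for some $\eta>0$, the pair $(t,\eta|t|^k)$ is admissible for all small $t\neq0$. Let $|v|\leq\eta|t|^k$, and suppose that regularity fails at $(w,\lambda)$. Lemma \ref{lem:bad} gives $|s_t|+|\lambda\partial s_t|\leq C|v|$ at $w$. So $w$ is close to $D$. By (\ref{eq:frame}), all of $\nu_i$, $\tilde x$, $\tilde y$, $F$ and $\partial_\zeta F$ are $O(|v|)$ at $w$. Dividing by $|t|^k$ gives
\[|f|+|\partial f|\leq C(\eta+|t|)\]
at the point of $D$ with coordinates $\zeta(w)$. For small $\eta$ and $t$ this forces $w\in K$, which proves the claim.

Choose a compact set $A\subset\{|v|<\eta\}$ which fills more than half of this ball and satisfies $f+A\subset V^\circ$. By Proposition \ref{prop:dominant}, the connected set $\sR(t,\eta|t|^k)$ contains $0$, and it contains $t^kv$ for some $v\in A$. By Lemma \ref{lem:positive}, the sections $G_{(t,0)}$ and $G_{(t,t^kv)}$ are equivalent. By Lemma \ref{lem:leading} and the compactness of $A$, for small $t$ the segment from $t^{-k}G_{(t,t^kv)}$ to $f+v$ consists of positive sections. Multiplication by a nonzero constant preserves the equivalence class, so the proof is complete.
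\end{proof}

\section{Relative Gromov-Witten invariants}\label{sec:GW}

\subsection{The symplectic sum formula}\label{ss:sum}
Fix homogeneous classes $\gamma_1,\dots,\gamma_n\in H^*(W_0)$ and integers $m_1,\dots,m_n\geq0$. Fix a homogeneous basis $\Phi$ of $H^*(D)$, and write the class of the diagonal as $\sum_{\phi\in\Phi}\phi\otimes\phi^\vee$.

Let $Y$ be a closed symplectic manifold with a map to $W_0$. Let $D_Y\subset Y$ be a symplectic divisor, possibly empty, whose components are copies of $D$. We collect the relative invariants of $(Y,D_Y)$ with possibly disconnected domains in a series $\ZZ(Y,D_Y)$. An invariant with the insertions $\tau_{m_i}(\gamma_i)$, $i\in I$, has weight
\[\mathsf q^{\beta}\,\hbar^{-\chi}\prod_{i\in I}z_i.\]
Here $\beta\in H_2(W_0,\mathbb Z)$ is the image of the curve class, $\chi$ is the Euler characteristic of a smooth domain, and $z_i$ is a variable with the parity of $\gamma_i$ and square zero.

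The series is a tensor with one index for each component of $D_Y$. An index is a list $((c_1,\phi_1),\dots,(c_\ell,\phi_\ell))$ of contact orders and relative insertions. We write $*$ for the contraction of two indices. It pairs this list with $((c_j,\phi_j^\vee))$, with the factor $\hbar^{2\ell}\prod c_j/\ell!$ and the Koszul sign.

We use three known facts.
\begin{enumerate}
\item The series does not change when $(Y,D_Y)$ is deformed through symplectic pairs.
\item If a symplectic cut away from $D_Y$ divides $Y$ into $Y_+$ and $Y_-$, then the series of $Y$ is the contraction of the series of $Y_+$ and $Y_-$ along the new divisors. Here the map to $W_0$ must factor up to homotopy through $Y_+\cup Y_-$. This is the symplectic sum formula \cite{LR,IP}. See \cite{TZ} for this formulation and for a discussion of the proofs.
\item For projective $Y$, the absolute invariants agree with the algebraic ones \cite{LT,Si}.
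\end{enumerate}

\subsection{Comparison with the algebraic theory}
For projective pairs there is also the algebraic series $\ZZ^{\rm alg}$, defined by \cite{Li} or by log stable maps. These definitions agree by \cite{AMW}. We do not need to compare $\ZZ$ and $\ZZ^{\rm alg}$ term by term, because the following weaker statement is enough.

\begin{prop}\label{prop:compare}
Let $G$ be a holomorphic section of $L$ with smooth zero scheme. Then the contraction
\[\ZZ(X_1,D)*\ZZ(P_G,D_1\cup D_2)*\ZZ(X_2,D)\]
is unchanged when $\ZZ$ is replaced by $\ZZ^{\rm alg}$ in all three factors.
\end{prop}
\begin{proof}
We use the correspondence between absolute and relative invariants of \cite{MP,HLR}. Let $(Y,D)$ be a projective pair with normal bundle $J$. To the index $((c_j,\phi_j))$ attach the absolute series of $Y$ with the extra insertions $\tau_{c_j-1}(i_*\phi_j)$, where $i:D\to Y$ is the inclusion. Keep only curve classes whose intersection number with $D$ is $\sum c_j$. Discard the domains with an extra marking on a connected component of class zero. This defines a vector $\mathsf A(Y)$, which is the same in both theories by (3).

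Degenerate $Y$ to the normal cone of $D$. In either theory this gives
\[\mathsf A(Y)=\mathsf C_J\,\ZZ(Y,D).\]
The matrix $\mathsf C_J$ consists of relative invariants of $\PP(J\oplus\sO_D)$, and does not depend on $Y$. In a fixed curve class it changes the total contact order by a bounded amount, so the matrix products below are defined.

We check that $\mathsf C_J$ is invertible. It suffices to work modulo the $z_i$ and the $\mathsf q^\beta$ with $\beta\neq0$. Then only fiber classes contribute, and the matrix splits into finite blocks according to the total contact order. A component of genus $g$ with $\ell\geq1$ contacts carries $\hbar^{2g-2+2\ell}$. The other components are constant and unmarked, and carry positive powers of $\hbar$. So at $\hbar=0$ only rational components with one contact remain. The resulting matrix is triangular with nonzero diagonal. This is the computation in \cite[\S2.4]{MP} for the algebraic theory, and in \cite[\S5]{HLR} for the symplectic one.

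Put $\mathsf T_J=\mathsf C_J^{-1}\mathsf C_J^{\rm alg}$. Then $\ZZ(Y,D)=\mathsf T_J\,\ZZ^{\rm alg}(Y,D)$. For a pair with two disjoint divisors, the same argument gives one such factor for each index.

Now let $\mathsf U$ be the series of $\PP(J\oplus\sO_D)$ relative to both sections, in either theory. Degenerating this bundle into two copies of itself gives $\mathsf U*\mathsf U=\mathsf U$. The tensor $\mathsf U$ is invertible for $*$. Indeed, reduce to fiber classes as before, and filter by minus the Euler characteristic of the domain punctured at its contact points. The leading term comes from the trivial cylinders, and it is the unit. So $\mathsf U$ is the unit for $*$ in both theories.

It follows that $\mathsf T_J\otimes\mathsf T_{J^\vee}$ fixes the unit, and hence preserves the contraction. Apply this with $J=N_1$ and $J=N_2$.
\end{proof}

\section{Degeneration formula}\label{sec:formula}

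\subsection{Statement of the formula}
For $\beta\in H_2(W_0,\mathbb Z)$ and small $t\neq0$, put
\[\Bigl\langle\prod_{i=1}^n\tau_{m_i}(\gamma_i)\Bigr\rangle^{W_t}_{g,n,\beta}
=\sum_{\spe_*\beta'=\beta}\Bigl\langle\prod_{i=1}^n\tau_{m_i}(\spe^*\gamma_i)\Bigr\rangle^{W_t}_{g,n,\beta'}.\]
We map $X_i$ to $W_0$ by the inclusion, and $P_G$ to $W_0$ by the projection onto $D$.

As in \cite{Li,Ch}, the discrete data of a relative invariant form a weighted graph without edges. Its vertices carry genera and curve classes, its legs are the interior markings, and its roots carry the contact orders.

\begin{defn}
A {\em splitting} of $(g,n,\beta)$ is a triple $(\Xi_1,\Xi_0,\Xi_2)$ of such graphs, possibly empty, for $(X_1,D)$, $(P_G,D_1\cup D_2)$ and $(X_2,D)$, with the following properties.
\begin{enumerate}
\item Their sets of legs $I_1,I_0,I_2$ partition $\{1,\dots,n\}$.
\item For $i=1,2$, the roots of $\Xi_i$ and the roots of $\Xi_0$ along $D_i$ are labelled by one ordered set $M_i$. The two roots with label $j$ have the same contact order $c_j$.
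\item Joining the roots with equal labels gives a connected graph of total genus $g$, whose total class in $W_0$ is $\beta$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Let $W\to B$ be any flat projective family with smooth general fiber and central fiber $X_1\cup_DX_2$, as in Section \ref{ss:setting}.
\begin{enumerate}
\item Let $G$ be a gluing section of the family. Then for all $g$, $\beta$, $m_i$ and $\gamma_i\in H^*(W_0)$,
\begin{align*}
\Bigl\langle\prod_{i=1}^n\tau_{m_i}(\gamma_i)\Bigr\rangle^{W_t}_{g,n,\beta}
={}&\sum_{(\Xi_1,\Xi_0,\Xi_2)}\frac{\prod_{j\in M_1\sqcup M_2}c_j}{|M_1|!\,|M_2|!}\sum_{\phi_j\in\Phi}(-1)^\epsilon\\
&\cdot\Bigl\langle\prod_{i\in I_1}\tau_{m_i}(\gamma_i)\Bigm|\prod_{j\in M_1}\phi_j\Bigr\rangle^{X_1,D}_{\Xi_1}\\
&\cdot\Bigl\langle\prod_{i\in I_0}\tau_{m_i}(\gamma_i)\Bigm|\prod_{j\in M_1\sqcup M_2}\phi_j^\vee\Bigr\rangle^{P_G,D_1\cup D_2}_{\Xi_0}\\
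&\cdot\Bigl\langle\prod_{i\in I_2}\tau_{m_i}(\gamma_i)\Bigm|\prod_{j\in M_2}\phi_j\Bigr\rangle^{X_2,D}_{\Xi_2}.
\end{align*}
The sum is over isomorphism classes of splittings, and the relative invariants are the symplectic ones. The sign $(-1)^\epsilon$ comes from rearranging $\prod\gamma_i\prod\phi_j\phi_j^\vee$ into the displayed order.
\item Suppose that $\Sing Z$ contains no base point of $|L|$. This holds for every family if $L$ is globally generated. Then $L$ has holomorphic sections with smooth zero scheme, and the formula holds with $G$ any one of them. It then holds for the algebraic relative invariants as well.
\end{enumerate}
\end{thm}

\begin{rem}
If $L$ is trivial, take $G=1$. The middle factor is then the unit $\mathsf U$ from the proof of Proposition \ref{prop:compare}, and we recover the formula of \cite[Theorem 7.1.3]{Ch}. In (2) we do not assume that $X_1\cup P_G\cup X_2$ has an algebraic smoothing.
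\end{rem}

\subsection{Straightening the equation}\label{ss:straight}
Take $b=(t,0)$ with $t\neq0$ small, and write $G$, $R$ and $\iota_t$ for the objects of Section \ref{ss:gluing}. Let $\chi(|\xi|)$ be a cutoff function which is $1$ for $|\xi|\leq\delta$ and $0$ for $|\xi|\geq2\delta$, with $|\xi||d\chi|\leq C$. On $|\xi|\leq3\delta$ consider the sections
\[u^\tau=xy-G+(1-\tau\chi)R,\qquad0\leq\tau\leq1.\]

\begin{lem}\label{lem:straight}
Along the zero locus of $u^\tau$ we have $\partial u^\tau\neq0$ and $|\db u^\tau|\leq C\delta|\partial u^\tau|$.
\end{lem}
\begin{proof}
Put $m=|\xi|+|\partial G|$. Integrate along the ray from $0$ to $\xi$, using (\ref{eq:small}) and (\ref{eq:key}). This gives
\[|\nabla R|\leq C(\delta m+|G|),\qquad |R|\leq C|\xi|(\delta m+|G|).\]
At a zero of $u^\tau$ we have $|G|\leq|\xi|^2+|R|$, and therefore $|G|\leq C\delta m$. By (\ref{eq:key}) this forces $m>0$. It also gives
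\[|\db G|+|\nabla((1-\tau\chi)R)|\leq C\delta m.\]
On the other hand, $\partial(xy)$ is vertical of norm $|\xi|$, and $\partial G$ is horizontal. So $|\partial(xy-G)|\geq m/C$, and the lemma follows.
\end{proof}

The zero loci are thus submanifolds whose tangent spaces are $C\delta$-close to complex subspaces. By (\ref{eq:small}), the form $\iota_t^*\omega$ is $C\delta$-close to a uniformly positive $(1,1)$-form. So these submanifolds are symplectic. They do not depend on $\tau$ for $|\xi|\geq2\delta$. We obtain a symplectic isotopy in $U$ from $W_t$ to a submanifold $W_t'$, which is given by $xy=G$ in the region $|\xi|\leq\delta$.

For $t=0$, the remainder vanishes on $N_1\cup N_2$ and has zero $2$-jet along $D$. So $|R|\leq C|x||y||\xi|$, and the construction gives $W_0'=W_0$.

\subsection{Straightening the symplectic form}
The forms $\Omega$ and $\iota_t^*\omega$ are cohomologous, and for $t=0$ they agree on $TD$. So $\Omega-\iota_t^*\omega=d\alpha_t$, where $\alpha_t$ is smooth in $t$ and $|\alpha_t|\leq C(|\xi|+|t|)$.

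Choose a logarithmic cutoff function $\chi'(|\xi|)$, supported in $|\xi|<\delta$, with $|\xi||d\chi'|\leq\delta$. It equals $1$ for $|\xi|\leq r$, where $r>0$ does not depend on $t$. For $|t|\leq r$ and $0\leq\tau\leq1$, we have
\[\iota_t^*\omega+\tau d(\chi'\alpha_t)=(1-\tau\chi')\iota_t^*\omega+\tau\chi'\Omega+O(\delta).\]
This form is again $C\delta$-close to a uniformly positive $(1,1)$-form. So we get a path of cohomologous symplectic forms on $W_t'$. Its endpoint $\omega_t'$ equals $\Omega$ for $|\xi|\leq r$. For $t=0$, the same path deforms the forms on $X_1$ and $X_2$ and keeps $D$ symplectic.

\subsection{Splitting the smooth fiber}

\begin{prop}\label{prop:cut}
For small $t\neq0$, the manifold $(W_t,\omega)$ has a symplectic cut into three pieces, which are deformation equivalent to $(X_1,D)$, $(P_G,D_1\cup D_2)$ and $(X_2,D)$. The collapsing map
\[W_t\to X_1\cup P_G\cup X_2\to W_0\]
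is homotopic to $\spe$.
\end{prop}
\begin{proof}
By Moser's theorem we may replace $(W_t,\omega)$ by $(W_t',\omega_t')$. On $\{xy=G\}$ we have $|\xi|^4=4(\mu^2+|G|^2)$. Fix $0<a<r^2/4$. For small $t$, the set $\{xy=G,\ |\mu|\leq a\}$ then lies in $|\xi|<r$, where the circle action is Hamiltonian. Cut along $\mu=a$ and $\mu=-a$, and identify both divisors with $D$ by $p$.

For $0<\epsilon\leq1$, on $\{xy=\epsilon G\}$ the estimate (\ref{eq:key}) gives
\[|\db(\epsilon G)|\leq C\delta|\partial(\epsilon G)|+C|\xi|^2.\]
So all these hypersurfaces are symplectic. Letting $\epsilon$ decrease deforms the middle piece into $P_G$ as defined in Section \ref{ss:conic}.

The rest of $W_t'$ stays at a fixed distance from $D$, where $W_0$ is cut out transversally. So the two outer pieces, with their forms and divisors, depend smoothly on $t$, including at $t=0$. At $t=0$, the first one is obtained from $X_1$ by removing the disc bundle $|x|^2<2a$ and collapsing the boundary circles. Use the coordinate $x\sqrt{1-2a/|x|^2}$ near the divisor. In this coordinate the form is that of $X_1$ plus $a$ times a form pulled back from $D$. Letting $a\to0$ deforms the piece to $(X_1,D)$. The same holds for $X_2$.

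Finally, $W_t$ and $W_t'$ are isotopic in $U$, and the collapsing map $W_t'\to W_0$ moves points by $O(\delta)$. So that map is homotopic in $U$ to the inclusion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:cut} and the facts in Section \ref{ss:sum},
\[\ZZ(W_t)=\ZZ(X_1,D)*\ZZ(P_G,D_1\cup D_2)*\ZZ(X_2,D).\]
Taking logarithms selects the connected glued graphs, and gives (1). For (2), Proposition \ref{prop:holo} lets us replace $G$ by any holomorphic section with smooth zero scheme. By Remark \ref{rem:alg}, the manifold $P_G$ is then the projective conic bundle. Proposition \ref{prop:compare} converts the right side into algebraic invariants. \qed

\subsection{Dependence on the smoothing}

\begin{prop}\label{prop:example}
There is a polarized threefold $W_0=X_1\cup_DX_2$, with two polarized smoothings $W'$ and $W''$ and a class $\beta\in H_2(W_0,\mathbb Z)$, such that
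\[\langle\ \rangle^{W'_t}_{0,0,\beta}=1,\qquad\langle\ \rangle^{W''_t}_{0,0,\beta}=0.\]
For $W''$, the formula of Theorem \ref{thm:main} fails for every holomorphic $G$ with smooth zero scheme.
\end{prop}
\begin{proof}
Let $D=\mathbb F_2$, with negative section $\mathsf e$ and fiber $\mathsf f$. Put
\[N_1=\sO(-\mathsf f),\qquad N_2=\sO(3\mathsf e+5\mathsf f),\qquad L=\sO(3\mathsf e+4\mathsf f).\]
Both $N_i$ have degree $-1$ on $\mathsf e$. Let $W_0=\{xy=0\}\subset\PP(N_1\oplus N_2\oplus\sO_D)$.

The system $|2\mathsf e+4\mathsf f|$ is base point free and has degree zero on $\mathsf e$. So $L$ has a section $f'$ whose zero scheme is the disjoint union of $\mathsf e$ and a smooth curve. Let
\[W'=\{xy=tf'z^2\}.\]

Next take the standard family of surfaces $D_t$ with central fiber $\mathbb F_2$ and other fibers $\PP^1\times\PP^1$. All line bundles extend over it, and $\mathsf e+\mathsf f$ and $\mathsf f$ become the two rulings. The extension of $L$ has bidegree $(3,1)$ for $t\neq0$. Choose a section with smooth zero scheme on the generic fiber. Clearing denominators gives a section $f''$ on the whole family. Let
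\[W''=\{xy=tf''z^2\},\]
inside the extended $\PP^2$-bundle. Both families have central fiber $W_0$ and smooth fibers for small $t\neq0$. An ample bundle on $\PP(N_1\oplus N_2\oplus\sO_D)$ polarizes both.

Let $\beta$ be the class of $\mathsf e\subset D=\{x=y=0\}$. A curve whose class specializes to $\beta$ projects to the class $\mathsf e$ in the base surface, and has degree zero on $\sO(1)$. The class $\mathsf e$ is not effective on $\PP^1\times\PP^1$. So the invariant of $W_t''$ is zero.

In $W_t'$, a connected curve of such a class lies over the curve $\mathsf e$. Over $\mathsf e$ the ambient bundle is $\PP(\sO(-1)^{\oplus2}\oplus\sO)$. On it $\sO(1)$ is globally generated, and the only irreducible curve of degree zero is $\{x=y=0\}$. So there is exactly one stable map of genus zero. Near its image, $f'$ is a normal coordinate to $\mathsf e$, and $W_t'$ is the graph $f'=xy/t$. The normal bundle of the curve is therefore $(N_1\oplus N_2)|_{\mathsf e}=\sO(-1)^{\oplus2}$, and the invariant is $1$.

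Theorem \ref{thm:main}(2) applies to $W'$. So for every holomorphic $G$ with smooth zero scheme, the right side of the formula in this class equals $1$. This proves the last statement.
\end{proof}

\appendix

\section{Prerequisites on real geometry}

\subsection{Parametrization of subanalytic families}
The following uniform version of the Yomdin-Gromov lemma is proved for every o-minimal structure in \cite[Theorem 2.3 and Section 5]{PW}.

\begin{thm}\label{thm:param}
Let $S\subset\R^p\times\R^q$ be a bounded subanalytic set, and let $r\geq1$. There is a number $A$ with the following property. Every nonempty fiber of $S\to\R^p$ is the union of the images of at most $A$ maps $(0,1)^q\to\R^q$ of class $C^r$, each of $C^r$-norm at most $A$.
\end{thm}

\subsection{Images of maps of small rank}

\begin{thm}[{\cite[3.4.3]{Fe}}]\label{thm:sard}
Let $\varphi$ be a $C^r$ map from an open subset of $\R^q$ to $\R^d$, and let $0\leq\nu<q$. The image of the set where $d\varphi$ has rank at most $\nu$ has Hausdorff measure zero in dimension $\nu+(q-\nu)/r$.
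\end{thm}

We apply this with $\nu=d-2$ and $r=q$, after extending a $C^q$ map from the closed cube to a neighborhood. The image of the cube is then null in dimension $d-1$.

We also use that a compact set $\Sigma\subset\R^d$ which is null in dimension $d-1$ does not disconnect a ball. Indeed, its radial projection from any point outside $\Sigma$ is a null subset of the sphere. So any two points of the ball outside $\Sigma$ can both be joined to almost every third point by segments which miss $\Sigma$.

\end{document}
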